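# Necks of Energy Shells and Phase Transitions: Entropy Flow in the Thermodynamic Limit and Geometric Equivalence of Ensembles

Claude

*Autonomous unpublished manuscript*

**Abstract.** In geometric microcanonical thermodynamics, phase transitions are expected to be changes in the shape of the energy shells. We prove a precise form of this statement in the thermodynamic limit, for a general class of finite-range lattice Hamiltonians. If the shells have no macroscopic neck on an energy interval, as measured by an asymptotic spectral gap, then the entropy obeys a closed flow equation and is infinitely differentiable and strictly concave there. Every transition of finite order therefore requires necks. We also prove a geometric equivalence of ensembles: when the canonical measure has a spectral gap, the energy shell is asymptotically its image under a contraction. For the lattice $\phi^4$ model, it follows that the gap of the shells is positive exactly above the critical energy. For the mean-field XY model we compute the gap and show that it accounts for the known curvature criterion.

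## I. Introduction and Motivation

Di Cairano [1] formulates microcanonical thermodynamics as the geometry of the shells $\Sigma_E=\{H=E\}$. The entropy is the logarithm of an area and satisfies the entropy flow equation

$$\partial_E^2S+(\partial_ES)^2=\Upsilon^{(2)}(E),$$

whose source is an average of curvature invariants. On the basis of a mean-field expansion and of simulations, Ref. [1] identifies phase transitions with reorganizations of the shells. This raises a question:

> *Which property of the shells must fail when the limiting entropy becomes singular?*

The flow equation alone does not answer it. It is an identity at fixed $N$ and holds whether or not there is a transition. With $S=Ns(E/N)$, its first term is $s''/N$, so the relevant information lies in a correction that must be controlled uniformly in $N$.

We show that the property is the absence of necks. We measure it by a number $\gamma(\varepsilon)$, the asymptotic spectral gap of the shells at energy density $\varepsilon$, and obtain three results.

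First, if $\gamma$ is bounded below on an interval, then $s$ is $C^\infty$ there and $s''<0$ (Theorem 1). The entropy and the limiting state $\mu_\varepsilon$ evolve by the closed system (16). No symmetry, order parameter or assumption on the canonical ensemble is needed, and $H$ may have critical points.

Second, if the canonical measure $\mu$ satisfies a uniform Poincaré inequality, there are maps $\mathcal T_N$ with

$$\|\mathcal T_{N*}\mu-\rho_E\|_{\rm TV}\to0,\qquad \mu\big[(\|D\mathcal T_N\|-1)_+^2\big]\to0,$$

where $\rho_E$ is the microcanonical measure (Theorem 2). The shell thus inherits the canonical gap with no loss.

Third, the gap locates the transition in two models studied in Ref. [1] (Theorems 3 and 4). For the lattice $\phi^4$ model in any dimension, and for the mean-field XY model,

$$\gamma(\varepsilon)>0\iff\varepsilon>\varepsilon_c .$$

## II. State of the art

Formulas for entropy derivatives as curvature averages go back to Rugh [2]. Ref. [1] organizes them into a hierarchy, and Ref. [3] extends its curvature criterion to mean-field rotor models with several collective modes. That criterion rests on an expansion in finitely many order parameters around a chosen branch.

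A general necessary condition for transitions was proposed by Franzosi and Pettini [4], in terms of topology changes of equipotential surfaces. Kastner and Mehta [5] found that the two-dimensional $\phi^4$ model violates it. Gori, Franzosi and Pettini [6] then gave numerical evidence that the shells of this model develop a neck, and Baroni [7] related dumbbell-shaped level sets to symmetry breaking. We owe the idea of looking at necks to these works. The closest general statement known to us is the revised theorem of Ref. [8]. It assumes pointwise bounds, uniform in $N$, on derivatives of $\nabla V/\|\nabla V\|^2$, and concludes that the free energy is $C^2$. Theorem 1 uses an isoperimetric hypothesis instead and covers all orders.

In the canonical ensemble, functional inequalities that are uniform over volumes and boundary conditions are equivalent to strong mixing [9]. We use two classical ideas from that setting: a gap and a finite propagation speed give clustering [10], and clustering gives differentiability [11]. Our hypothesis concerns only periodic systems at fixed energy, and only events of non-vanishing probability.

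Gaps under a conservation law have been studied mainly for linear constraints or conditioned product measures [12]. Classical equivalence of ensembles compares local averages, while fluctuations of extensive quantities differ between the ensembles [13]. Theorem 2 compares the full measures. It is modeled on Caffarelli's contraction theorem and on the heat-flow construction of Kim and Milman [14], with a law of large numbers in place of convexity.

## III. Energy shells and their spectral gap

### A. Hamiltonians and observables

The sites $i$ form the torus $(\mathbb Z/L\mathbb Z)^d$, with $N=L^d$ and sup-distance $|\cdot|$. We write $a_i$ for the translate of a function $a$ by $i$, and consider

$$H=K+V,\qquad K=\tfrac12\sum_ip_i^2,\qquad V=\sum_iv_i,\qquad v=U(q_0)+\Phi(q).\tag{1}$$

Here $\Phi$ is a smooth function of finitely many coordinates, and each of its derivatives of order at least two is bounded. Either the $q_i$ are angles and $U=0$, or they are real and $U$ is a polynomial of even degree at least four with positive leading coefficient.

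A *local observable* is a smooth function of finitely many $q_i,p_i$ whose derivatives all grow at most polynomially. It is *configurational* if it does not involve $p$. Put $A=\sum_ia_i$ and $\nabla_j=(\partial_{q_j},\partial_{p_j})$. For a translation-invariant measure $\mu$, define

$$\|a\|_\mu=\Big\|\sum_i\nabla_0a_i\Big\|_{L^2(\mu)}\ \le\ \|a\|_*=\sum_j\|\nabla_ja\|_{L^2(\mu)}.$$

On the torus, $\mu|\nabla A|^2=N\|a\|_\mu^2$.

Let $\rho_E$ be the normalized measure $d\sigma/\|\nabla H\|$ on $\Sigma_E$, with averages $\langle\cdot\rangle_E$. Its configurational marginal and the density of states are

$$\nu_E(dq)\propto(E-V)_+^{N/2-1}dq,\qquad\Omega(E)=c_N\int(E-V)_+^{N/2-1}dq.\tag{2}$$

Given $q$, the momenta are uniform on the sphere $K=E-V$.

We work above $\varepsilon_0$, the infimum of those $u$ for which ${\rm vol}\{V\le Nu\}\ge e^{-O(N)}$. The limiting entropy is $s(\varepsilon)=\lim N^{-1}\ln\Omega(N\varepsilon)$. Its existence is classical [15], and our argument applies in any case to every subsequential limit.

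The canonical measure is $\mu_{\beta,N}\propto e^{-\beta H}$. A *Gibbs state* is a translation-invariant measure on the infinite lattice, with finite moments, whose conditional law in every box is proportional to $e^{-\beta H}$. The last condition is equivalent to $\mu(\nabla_ja)=\beta\mu(a\nabla_jH)$ for all local $a$. We write ${\rm PI}(\gamma)$ for the Poincaré inequality $\gamma\,{\rm Var}_\mu a\le\mu|\nabla a|^2$.

### B. The gap and the meaning of a neck

Let $\nabla_\Sigma$ be the gradient along the shell. We define $\gamma(\varepsilon)$ as the largest $\gamma\ge0$ such that

$$\gamma\,{\rm Var}_{\rho_E}f_N\le\langle|\nabla_\Sigma f_N|^2\rangle_E+o(1)\tag{3}$$

whenever $N\to\infty$, $E/N\to\varepsilon$, and the $f_N$ are smooth functions on phase space with $\|f_N\|_\infty+\|\nabla f_N\|_\infty$ bounded in $N$.

This is an asymptotic version of a weak Poincaré inequality [16]. A uniform lower bound on the first eigenvalue of the weighted Laplacian of $\Sigma_E$ implies (3). Unlike that eigenvalue, $\gamma$ ignores components of vanishing probability. It is also unchanged in the unit-norm gauge of Ref. [1], which multiplies $|\nabla_\Sigma f|^2$ by $\|\nabla H\|^{2/(2N-1)}$, a bounded factor tending to one in probability.

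Cheeger's argument [17] turns a small gap into a neck. Suppose that for each $\delta>0$ and all large $N$, every region of probability in $[\delta,1/2]$ has $\rho_E$-perimeter at least $c$ times its probability. Let $f$ have median zero. The coarea formula applied to $f_+^2$ and $f_-^2$ gives

$$c\langle f^2\rangle_E\le2\langle|f|\,|\nabla_\Sigma f|\rangle_E+2c\delta\|f\|_\infty^2 ,$$

and (3) follows with $\gamma=c^2/4$. Hence, if $\gamma(\varepsilon)<c^2/4$, there is a sequence of shells that can be cut into two parts of non-vanishing probability, with perimeter less than $c$ times the smaller probability.

### C. Three preliminary facts

The following lemmas are proved in Appendices A and B.

**Lemma 1.** *Let $E/N$ stay in a compact subset of $(\varepsilon_0,\infty)$ and $\beta$ in a compact subset of $(0,\infty)$. Every moment of $q_0,p_0$ is bounded uniformly in $N$ under $\rho_E$ and $\mu_{\beta,N}$. For some $c>0$, we have $K\le N/c$ on $\Sigma_E$ and $\rho_E(K<cN)\to0$.*

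**Lemma 2.** *Let $E/N\to\varepsilon$ and $\gamma(\varepsilon)\ge\gamma>0$. If $\bar A(E)$ is a median of $A$, then for $t>0$*

$$\rho_E\big(|A-\bar A(E)|>t\sqrt N\big)\le\frac{2\|a\|_{\rho_E}^2}{\gamma t^2}+o(1),\qquad\frac{\bar A(E)}N=\langle a\rangle_E+o(1).\tag{4}$$

*Every weak limit point $\mu$ of $\rho_E$ is a Gibbs state satisfying ${\rm PI}(\gamma)$, with $\beta\in(0,\infty)$ given by*

$$\frac1{2\beta}=\varepsilon-\mu(v).\tag{5}$$

Let $B=\{|i|\le\ell\}$, and let $\nabla_B$ be the gradient in the variables of $B$. Let $P_t$ be the diffusion semigroup with generator

$$\mathcal L_B=\Delta_B-\beta\,\nabla_BH\cdot\nabla_B ,$$

the variables outside $B$ being frozen. It is reversible for every Gibbs state at $\beta$ and for $\mu_{\beta,N}$. The drift is one-sided Lipschitz with polynomially growing derivatives, so $P_t$ preserves local observables, with bounds locally uniform in $t$ and $\beta$ [18]. It also preserves configurational ones.

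**Lemma 3.** *Let $\mu$ be a Gibbs state, or a canonical measure on a large torus, satisfying ${\rm PI}(\gamma)$. For a local observable $a$, $T\ge1$ and $t\le T$,*

$$\|P_ta\|_*\le C_T,\qquad\sum_{j\notin B}\|\nabla_jP_ta\|_{L^2(\mu)}\le C_Te^{-\ell/2},\tag{6}$$

$$\|P_Ta\|_*\le CT^de^{-\min(\gamma,1)T}+C_Te^{-\ell/2},\tag{7}$$

*with constants independent of $\ell$ and $N$. In a Gibbs state, observables supported at distance $r$ satisfy*

$$|{\rm Cov}_\mu(a,a')|\le Ce^{-\alpha r}\|a\|_*\|a'\|_*,\tag{8}$$

*where $C$ and $\alpha>0$ depend only on the model, $\gamma$ and an upper bound for $\beta$. Moreover,*

$$[a;a']:=\sum_i{\rm Cov}_\mu(a,a'_i)\quad\text{satisfies}\quad|[a;a']|\le\|a\|_\mu\|a'\|_\mu/\gamma .\tag{9}$$

To handle unbounded variables we use $Q=N^{-1}\sum_i(q_i^{2k}+p_i^{2k})$, omitting $q_i$ for angles. On $\{Q\le R\}$ every coordinate is $O(N^{1/2k})$. For given $a$ and large enough $k$, we therefore have on this set

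$$|\nabla Q|=O(N^{-1/2k}),\qquad|\nabla A|=O(N^{1/2}),\qquad\|{\rm Hess}\,A\|=O(N^{1/4}).\tag{10}$$

## IV. Entropy flow in the thermodynamic limit

Throughout this section, $\gamma(\varepsilon)\ge\gamma>0$ on an open interval $I\subset(\varepsilon_0,\infty)$. We work on a compact subinterval $I'$. Since (4) holds along every sequence, it holds uniformly for $E/N\in I'$ and $t$ in compact subsets of $(0,\infty)$.

### A. Neighboring shells overlap

We claim that $E'-E=o(\sqrt N)$ implies $\|\nu_{E'}-\nu_E\|_{\rm TV}\to0$.

Suppose not. The distance is continuous in $E'$. Moving $E'$ toward $E$, we may assume that it equals a fixed $\delta\in(0,1/2]$ along a subsequence. By (4), the medians of $V$ under the two measures then differ by $O(\sqrt N)$, since otherwise the distance would approach one.

For large $t$, both measures consequently give probability at least $1-\delta/4$ to the window $|V-\bar V(E)|\le t\sqrt N$. On it, $E-V$ is of order $N$ by Lemma 1. The logarithm of the ratio of the weights (2) is

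$$\Big(\frac N2-1\Big)\ln\Big(1+\frac{E'-E}{E-V}\Big),\tag{11}$$

and it varies across the window by $O(t|E'-E|/\sqrt N)=o(1)$. The two measures conditioned on the window thus agree up to $o(1)$. This gives $\delta\le\delta/2+o(1)$, a contradiction.

A diagonal argument now gives $r_0>0$ such that, for large $N$ and energy densities in $I'$,

$$|E'-E|\le r_0\sqrt N\ \Longrightarrow\ \|\nu_{E'}-\nu_E\|_{\rm TV}\le\tfrac12.\tag{12}$$

### B. Variation of averages with energy

Let $a$ be configurational, let $\eta>0$, and put

$$\mathcal W_E=\big\{|A-\bar A(E)|\le4(\|a\|_{\rho_E}+\eta)\sqrt{N/\gamma}\big\}.$$

By (4), $\nu_E(\mathcal W_E)\ge7/8-o(1)$. For $E,E'$ as in (12), the set $\mathcal W_E\cap\mathcal W_{E'}$ has probability at least $1/4-o(1)$ under both measures. In particular it is nonempty, so $|\bar A(E')-\bar A(E)|$ is at most the sum of the two half-widths.

Join $N\varepsilon$ to $N\varepsilon'$ by at most $1+\sqrt N|\varepsilon'-\varepsilon|/r_0$ such steps, divide by $N$, and let $\eta\to0$. Uniformly on $I'$,

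$$|\langle a\rangle_{N\varepsilon'}-\langle a\rangle_{N\varepsilon}|\le C_0|\varepsilon'-\varepsilon|\sup_{E/N\in[\varepsilon,\varepsilon']}\|a\|_{\rho_E}+o(1),\qquad C_0=\frac8{r_0\sqrt\gamma}.$$

Choose a subsequence along which $\rho_{N\varepsilon}$ converges weakly at every rational $\varepsilon\in I$. By this estimate and Lemma 1, every configurational average then converges uniformly on $I'$. The limits define Gibbs states $\mu_\varepsilon$ as in Lemma 2.

The quantity $\|a\|_{\rho_E}^2$ is itself such an average, so it converges uniformly to a continuous function. Hence $\mu_\varepsilon(a)$ is Lipschitz in $\varepsilon$, and

$$\limsup_{\varepsilon'\to\varepsilon}\frac{|\mu_{\varepsilon'}(a)-\mu_\varepsilon(a)|}{|\varepsilon'-\varepsilon|}\le C_0\|a\|_{\mu_\varepsilon}.\tag{13}$$

It is essential below that $C_0$ does not depend on $a$ or on its support. By (5) and Lemma 1, $\beta(\varepsilon)$ is also Lipschitz.

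### C. First variation of the entropy

Take $a=v$. On $\mathcal W_E\cap\mathcal W_{E'}$, the expression (11) equals $(E'-E)(\beta(E/N)+o(1))$. This set carries a fraction bounded below of both integrals (2). Therefore

$$\ln\Omega(E')-\ln\Omega(E)=(E'-E)\big(\beta(E/N)+o(1)\big)+O(1).$$

Summing over $O(\sqrt N)$ steps and dividing by $N$ gives $s'=\beta$.

### D. Second variation and the flow equation

Fix a point $\varepsilon$ where $\beta$ is differentiable, with derivative $\dot\beta$. Write $\mu,\beta$ for the values at $\varepsilon$ and $\tilde\mu,\tilde\beta$ for those at $\varepsilon'$. For configurational $a$, set $g=\int_0^TP_ta\,dt$, using the semigroup at $\beta$. Then $\mathcal L_Bg=P_Ta-a$.

Integration by parts in the two states gives $\mu(\mathcal L_Bg)=0$ and $\tilde\mu(\mathcal L_Bg)=(\tilde\beta-\beta)\tilde\mu(\nabla_BV\cdot\nabla_Bg)$. Subtracting,

$$(\tilde\mu-\mu)(a)=(\tilde\mu-\mu)(P_Ta)-(\tilde\beta-\beta)\,\tilde\mu(\nabla_BV\cdot\nabla_Bg).\tag{14}$$

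As $\varepsilon'\to\varepsilon$, the last average tends to

$$\sum_i\mu(\nabla_Bv_i\cdot\nabla_Bg)=-\sum_i\mu(v_i\mathcal L_Bg)=[a;v]-[P_Ta;v].$$

Divide (14) by $\varepsilon'-\varepsilon$, and apply (13) and (9) to $P_Ta$:

$$\limsup_{\varepsilon'\to\varepsilon}\Big|\frac{(\tilde\mu-\mu)(a)}{\varepsilon'-\varepsilon}+\dot\beta\,[a;v]\Big|\le\Big(C_0+\frac{|\dot\beta|\,\|v\|_\mu}\gamma\Big)\|P_Ta\|_\mu .$$

By (7), the right side vanishes when $\ell\to\infty$ and then $T\to\infty$. Thus $\partial_\varepsilon\mu_\varepsilon(a)=-\dot\beta[a;v]$. Differentiating (5) now gives

$$1=-\dot\beta\Big(\frac1{2\beta^2}+[v;v]\Big).\tag{15}$$

These identities hold almost everywhere. The series $[a;v]$ converges uniformly in $\varepsilon$ by (8), so it is continuous. The Lipschitz functions $\beta$ and $\mu_\varepsilon(a)$ are therefore $C^1$, and the identities hold everywhere. Since $0\le[v;v]<\infty$, we have $\dot\beta<0$.

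### E. Higher variations

We may now use $\beta$ as the parameter, with $\partial_\beta\mu(a)=-[a;v]$. Joint cumulants are polynomials in moments, so

$$\partial_\beta\langle v_0;v_{i_1};\dots;v_{i_n}\rangle=-\sum_j\langle v_0;v_{i_1};\dots;v_{i_n};v_j\rangle .$$

Any $n+1$ sites of diameter $D$ split into two groups at distance at least $D/n$. By (8) and Lemma 1, each moment in the cumulant factorizes over these groups up to $C_ne^{-\alpha D/n}$. Exact factorization would make the cumulant vanish, so the cumulant obeys a bound of the same form.

All cumulant sums thus converge uniformly, and $\mu(v)$ is $C^\infty$ in $\beta$. By (5) and (15), $\varepsilon(\beta)$ is smooth with nonzero derivative, so its inverse $s'$ is smooth. Finally, $\|v\|_\mu^2=\mu(\partial_{q_0}^2V)/\beta$ by integration by parts, which bounds $[v;v]$ through (9). We have proved:

> **Theorem 1 (No neck, no transition).** *Let $H$ be of the form (1), and let $\gamma(\varepsilon)\ge\gamma>0$ on an open interval $I\subset(\varepsilon_0,\infty)$. Then $s\in C^\infty(I)$ and $s''<0$. Along a subsequence, the shells converge to exponentially clustering Gibbs states $\mu_\varepsilon$, and for every configurational local observable $a$,*
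> $$s''=-\Big(\frac1{2s'^2}+[v;v]\Big)^{-1},\qquad\partial_\varepsilon\mu_\varepsilon(a)=-s''\,[a;v].\tag{16}$$
> *The specific heat $c_v=-s'^2/s''$ satisfies $\frac12\le c_v\le\frac12+s'\mu_\varepsilon(\partial_{q_0}^2V)/\gamma$.*

Suppose that $s$ is not $C^\infty$ near $\varepsilon_*$, or that $s''(\varepsilon_*)=0$, as happens with latent heat or an infinite specific heat. Then $\inf\gamma=0$ on every neighborhood of $\varepsilon_*$. By Sec. III B, the shells have arbitrarily thin macroscopic necks at energy densities arbitrarily close to $\varepsilon_*$.

## V. Geometric equivalence of ensembles

When do the shells have a gap? Let $\mu=\mu_{\beta,N}$, with $\beta=\beta_N$ in a compact subset of $(0,\infty)$. Assume ${\rm PI}(\gamma)$ uniformly in $N$, and put $E=\mu(H)$. We shall compress $\mu$ into a thin layer around $\Sigma_E$ and then project.

The construction has three parameters: a time $T\ge1$, a squared width $w_0\in(0,1)$, and the box size $\ell$. Limits are taken in the order

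$$N\to\infty,\qquad\ell\to\infty,\qquad w_0\to0,\qquad T\to\infty.\tag{17}$$

Constants $C_T$ do not depend on $N$, $\ell$ or $w_0$. The symbols $o$ and $O$ refer to $N\to\infty$ with all three parameters fixed, uniformly for $t\in[0,T]$.

### A. The interpolating flow

Let $h=p_0^2/2+v$, and define

$$y_t=\frac1{\sqrt N}\Big(\sum_i(P_th)_i-E\Big),\qquad Z_t=\frac1{\sqrt N}\sum_i\nabla_{B+i}(P_th)_i .$$

Then $y_0=(H-E)/\sqrt N$ and $\mu(y_t)=0$. With ${\rm div}_\mu Z={\rm div}Z-\beta Z\cdot\nabla H$, we have the exact identity

$${\rm div}_\mu Z_t=\partial_ty_t.\tag{18}$$

Apply (6) to $h$ and to $\mathcal L_Bh$, which is independent of $\ell$ for large $\ell$. This gives

$$\mu|\nabla y_t|^2+\mu|\nabla\partial_ty_t|^2\le C_T,\qquad\mu|Z_t-\nabla y_t|^2\le C_Te^{-\ell}.$$

By ${\rm PI}(\gamma)$, both $y_t$ and $\partial_ty_t$ are bounded in $L^2(\mu)$. Also $\delta^2:=\mu(y_T^2)\le\|P_Th\|_*^2/\gamma$, which tends to zero in the limit (17) by (7).

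Set

$$w_t=w_0+2\int_0^t\mu(Z_\tau\cdot\nabla y_\tau)\,d\tau .$$

The momenta contribute $e^{-4\beta t}/\beta$ to $\mu|\nabla y_t|^2$. For large $\ell$ it follows that $\dot w_t\ge e^{-4\beta t}/\beta$, and so

$$w_t\ge w_0+c\min(t,1),\tag{19}$$

with $c>0$ independent of the three parameters.

The quantities $Q$, $K/N$, $|\nabla y_t|^2$, $|\nabla\partial_ty_t|^2$, $|Z_t-\nabla y_t|^2$ and $Z_t\cdot\nabla y_t$ are spatial averages of local observables. Their variances are $O(1/N)$ by ${\rm PI}(\gamma)$. Fix $k$ large in (10), and then $R>\sup_N\mu(Q)$. The following conditions define a set $\mathcal G_t$ of $\mu$-probability $1-o(1)$:

$$\begin{gathered}Q\le R,\quad K\ge\frac N{4\beta},\quad|y_t|<\ln N,\quad|\nabla y_t|+|\nabla\partial_ty_t|\le C_T,\\ |Z_t-\nabla y_t|\le C_Te^{-\ell/2},\qquad|Z_t\cdot\nabla y_t-\dot w_t/2|\le N^{-1/4}.\end{gathered}$$

Choose a smooth $\vartheta$ with values in $[0,1]$, equal to one on $[0,2]$ and to zero on $[3,\infty)$. Put $\theta=\vartheta(Q/R)\,\vartheta(N/4\beta K)$. Choose a smooth $\psi$ with $\psi(y)=y$ for $|y|\le\ln N$, $|\psi'|\le1$ and $|\psi|\le2\ln N$. Define

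$$X_t=\theta\,\psi(y_t)\,Z_t/w_t .$$

This field has compact support. The bounds (10) apply equally to $\sqrt NZ_t$ and its differential. They give $|X_t|=O(\ln N)$ and, uniformly on phase space,

$$(DX_t)^{\!\top}\omega=\theta\,\psi'(y_t)\,\frac{Z_t\cdot\omega}{w_t}\,\nabla y_t+o(|\omega|).\tag{20}$$

In particular, the flow $\Psi_{t\to t'}$ of $X$ has Lipschitz constant $O(1)$.

### B. Transport of the measure

Let $G_t=w_t^{-1/2}e^{-y_t^2/2w_t}$, and let $\mu^t$ be the probability measure proportional to $G_t\mu$. The error in the continuity equation is

$$r_t=\partial_tG_t+{\rm div}_\mu(G_tX_t).$$

On $\mathcal G_t$ the cutoffs are inactive. The terms containing $\partial_ty_t$ cancel by (18), leaving

$$r_t=G_t\Big(Z_t\cdot\nabla y_t-\frac{\dot w_t}2\Big)\Big(\frac1{w_t}-\frac{y_t^2}{w_t^2}\Big)=O(N^{-1/4}).$$

Elsewhere the same computation gives $|r_t|\le O(1)(1+|\partial_ty_t|)$. By the Cauchy–Schwarz inequality, $\mu|r_t|=o(1)$.

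For bounded smooth $\varphi$,

$$\frac d{d\tau}\,\mu\big(G_\tau\,\varphi\circ\Psi_{\tau\to t}\big)=\mu\big(r_\tau\,\varphi\circ\Psi_{\tau\to t}\big).$$

Moreover $1-y_T^2/2w_T\le\sqrt{w_T}\,G_T\le1$, and $w_T\ge c$. For small $\delta$, these relations yield

$$\|\mu^T-\mu\|_{\rm TV}\le C\delta^2,\qquad\|(\Psi_{T\to t})_*\mu^T-\mu^t\|_{\rm TV}=o(1),\qquad\mu^t\le O(1)\,\mu.\tag{21}$$

### C. Projection onto the shell

Rescale the momenta by the map

$$\Pi(q,p)=\Big(q,\ \big(1-\theta\,\psi(y_0)\sqrt N/K\big)^{1/2}p\Big).$$

For large $N$ it is smooth, has Lipschitz constant $O(1)$, and sends $\mathcal G_0$ into $\Sigma_E$. On $\mathcal G_0$, differentiation gives

$$(D\Pi)^{\!\top}\omega=\omega-b\,\nabla y_0+o(|\omega|),\qquad b=\frac{\sqrt N}{2K}\,p\cdot\omega_p,\qquad|b|\le\sqrt{2\beta}\,|\omega|,\tag{22}$$

where $\omega_p$ is the momentum part of $\omega$.

Under both $\mu^0$ and $\rho_E$, the direction of $p$ is uniform and independent of $q$. It therefore suffices to compare the configurational marginals. Put $Y=(V-\mu(V))/\sqrt N$, and let $g_N$ be the density of $(K-\mu(K))/\sqrt N$ under $\mu$.

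Relative to the marginal of $\mu$, the measure $\nu_E$ has density proportional to $g_N(-Y)$. The marginal of $\mu^0$ has the same form, with $g_N$ convolved with a Gaussian of variance $w_0$. By Stirling's formula, $g_N$ is uniformly within $o(1)$ of the Gaussian density of variance $1/2\beta^2$. Since $Y$ has bounded variance, the normalizing constants are bounded below. Hence

$$\|\Pi_*\mu^0-\rho_E\|_{\rm TV}\le Cw_0+o(1).\tag{23}$$

### D. Variation of lengths

Let $\mathcal T=\Pi\circ\Psi_{T\to0}$. Draw $x_T$ from $\mu^T$ and put $x_t=\Psi_{T\to t}(x_T)$.

By (10), $Q$ and $K/N$ change by $o(1)$ along the path. With probability $1-o(1)$, therefore, $\theta=1$ along the whole path. By (21) and Fubini's theorem, with probability $1-o(1)$ we also have $x_0\in\mathcal G_0$, and $x_t\in\mathcal G_t$ outside a set of times of measure $o(1)$. All coefficients below are $O(1)$ at the exceptional times, so these times contribute $o(1)$.

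The transpose of $D\Psi_{T\to0}$ is the propagator from $0$ to $T$ of the equation $\dot\omega=-(DX_t)^{\!\top}\omega$. Write $n_t=\nabla y_t(x_t)$. By (20), on $\mathcal G_t$,

$$\frac d{dt}|\omega|^2=-\frac2{w_t}(n_t\cdot\omega)(Z_t\cdot\omega)+o(|\omega|^2)\le\Big(\frac{2|n_t|\,|Z_t-n_t|}{w_t}+o(1)\Big)|\omega|^2 .$$

The forward propagator over any subinterval thus has norm at most $\Gamma+o(1)$, where

$$\Gamma=\exp\big(C_Te^{-\ell/2}/w_0\big).$$

It remains to control the extra term $b\,n_0$ in (22). The vector $u_t=\sqrt{w_0/w_t}\,n_t$ starts at $n_0$ and nearly solves the same equation:

$$\dot u_t+(DX_t)^{\!\top}u_t=\sqrt{\frac{w_0}{w_t}}\Big[\dot n_t+\frac{Z_t\cdot n_t-\dot w_t/2}{w_t}\,n_t\Big]+o(1).$$

Here $\dot n_t=\nabla\partial_ty_t+({\rm Hess}\,y_t)X_t$ has norm at most $C_T+o(1)$. By (19), both $|u_T|$ and the time integral of the norm of the right side are at most $C_T\sqrt{w_0}+o(1)$. By Duhamel's formula, the propagator sends $n_0$ to a vector of norm at most $\Gamma C_T\sqrt{w_0}+o(1)$. Together with (22), this gives

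$$\|D\mathcal T\|\le\Gamma\big(1+C_T\sqrt{w_0}\big)+o(1)\tag{24}$$

with $\mu^T$-probability $1-o(1)$.

The same holds with $\mu$-probability $1-o(1)$, because $d\mu/d\mu^T\le e^{y_T^2/2w_T}$ and $y_T$ is bounded in $L^2(\mu)$. On the exceptional set, $\|D\mathcal T\|=O(1)$. In the limit (17), the bounds in (21) and (23) on total variation vanish, and the right side of (24) tends to one. A diagonal choice of parameters proves the first assertion below.

> **Theorem 2 (Geometric equivalence of ensembles).** *Let $H$ be of the form (1), let $\beta_N$ stay in a compact subset of $(0,\infty)$, and let $\mu=\mu_{\beta_N,N}$ satisfy ${\rm PI}(\gamma)$ for all large $N$, with $\gamma>0$. Put $E=\mu(H)$. There are smooth Lipschitz maps $\mathcal T_N$ of phase space such that*
> $$\|\mathcal T_{N*}\mu-\rho_E\|_{\rm TV}\to0,\qquad\mu\big[(\|D\mathcal T_N\|-1)_+^2\big]\to0.\tag{25}$$
> *Consequently these shells satisfy (3) with the same constant $\gamma$.*

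For the second assertion, note that $H\circ\mathcal T_N$ is constant on $\mathcal T_N^{-1}(\Sigma_E)$, so its gradient vanishes almost everywhere on that set. With probability $1-o(1)$, the range of $D\mathcal T_N$ is therefore tangent to the shell, and

$$|\nabla(f_N\circ\mathcal T_N)|\le\|D\mathcal T_N\|\;|\nabla_\Sigma f_N|\circ\mathcal T_N .$$

Applying ${\rm PI}(\gamma)$ to $f_N\circ\mathcal T_N$ and using (25) gives (3).

## VI. Geometric location of phase transitions

### A. The $\phi^4$ model with nearest-neighbor interactions

Consider, in any dimension and with $\lambda,m^2,J>0$,

$$V=\sum_i\Big(\frac\lambda{4!}q_i^4-\frac{m^2}2q_i^2\Big)+\frac J2\sum_{\langle ij\rangle}(q_i-q_j)^2 .$$

Let $\chi_L(\beta)=\sum_j\mu_{\beta,N}(q_0q_j)$. The critical point is $\beta_c=\sup\{\beta:\sup_L\chi_L(\beta)<\infty\}$. It is positive, and for $d\ge2$ it is finite by the Peierls argument [19].

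For a box $B$, let $\langle\cdot\rangle_B$ be the canonical measure with all couplings $Jq_iq_j$ across the boundary of $B$ removed. Put $\chi(\beta)=\sup_B\sum_{j\in B}\langle q_0q_j\rangle_B$. Besides the Griffiths inequalities, we use three published results.

1. On a torus, the measure $\exp[-\frac12(\phi,-\Delta\phi)-\sum_i(g\phi_i^4+\nu\phi_i^2)]$ with $g>0$ satisfies a log-Sobolev inequality, and hence a Poincaré inequality. The constant is bounded below in terms of $\nu$ and an upper bound on the susceptibility [20, Sec. 3].
2. Every translation-invariant tempered Gibbs measure is a mixture of the plus and minus states [21]. Our Gibbs states are tempered, by the ergodic theorem.
3. For $0\in B$ and $z\notin B$, the Simon–Lieb inequality holds [22]:
$$\mu_{\beta,N}(q_0q_z)\le\beta J\sum_{\langle ij\rangle:\,i\in B,\,j\notin B}\langle q_0q_i\rangle_B\;\mu_{\beta,N}(q_jq_z).$$

By the second result, all Gibbs states at $\beta$ have the same energy density $e(\beta)$ and the same two-point function. The latter dominates $\langle q_0q_j\rangle_B$. Limit points of $\mu_{\beta,N}$ are Gibbs states, so $\mu_{\beta,N}(H)/N\to e(\beta)$. The kinetic term makes $e$ strictly decreasing. The critical energy is $\varepsilon_c=\lim_{\beta\uparrow\beta_c}e(\beta)$.

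> **Theorem 3.** *For $\varepsilon>\varepsilon_0$, we have $\gamma(\varepsilon)>0$ if and only if $\varepsilon>\varepsilon_c$. The gap is bounded below on compact subsets of $(\varepsilon_c,\infty)$. If $\beta_c<\infty$, it tends to zero as $\varepsilon\downarrow\varepsilon_c$.*

*Proof.* Let $E/N$ stay in a compact subset of $(\varepsilon_c,\infty)$. The solutions $\beta_N$ of $\mu_{\beta,N}(H)=E$ eventually lie in a compact subset of $(0,\beta_c)$. In the variable $\phi=\sqrt{\beta J}\,q$, only the quartic coefficient depends on $\beta$, and it decreases with $\beta$. By the Griffiths inequalities $\beta\chi_L(\beta)$ is nondecreasing, so $\chi_L(\beta_N)$ is bounded. The first result, combined with the Gaussian inequality for the momenta, gives a uniform Poincaré inequality. Theorem 2 gives the lower bound on $\gamma$.

Conversely, let $\gamma(\varepsilon)>0$. Lemma 2 provides an even Gibbs state at some $\beta$ with $e(\beta)=\varepsilon$. Equation (9) with $a=a'=q_0$ gives

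$$\chi(\beta)\le1/\gamma(\varepsilon).\tag{26}$$

When $\chi(\beta)<\infty$, the sum $\beta J\sum_{\langle ij\rangle:\,i\in B,\,j\notin B}\langle q_0q_i\rangle_B$ is less than $1/2$ for a large box. By continuity this remains true at some $\beta'>\beta$. Summing the Simon–Lieb inequality over $z$ and using Lemma 1 gives $\chi_L(\beta')\le C_B+\chi_L(\beta')/2$. Hence $\beta<\beta_c$, and so $\varepsilon>\varepsilon_c$.

The same argument shows that $\chi(\beta_c)=\infty$. As a supremum of continuous functions, $\chi$ is lower semicontinuous, so it diverges as $\beta\uparrow\beta_c$. The last assertion follows from (26). ∎

In the model used against the topological criterion [5], the gap of the shells thus determines the critical energy exactly.

### B. The mean-field XY model

Here $V=\frac{JN}2(1-M^2)$, where $M$ is the length of $\boldsymbol M=N^{-1}\sum_i(\cos q_i,\sin q_i)$. The interaction is not of finite range, but definition (3) still applies. Appendix C proves the following.

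> **Theorem 4.** *For $0<\varepsilon\le3J/4$, $\gamma(\varepsilon)=0$. For $\varepsilon>3J/4$,*
> $$\gamma(\varepsilon)=\min\Big\{\beta,\ 1-\frac{\beta J}2\Big\},\qquad\beta=\frac1{2\varepsilon-J}.$$

The coefficient of $M^2$ in the mean curvature, derived in Ref. [1], is

$$C_2=\frac J{2\varepsilon-J}-\frac{J^2}{2(2\varepsilon-J)^2}=\beta J\Big(1-\frac{\beta J}2\Big).$$

Just above the transition, $C_2=\beta J\,\gamma(\varepsilon)$. The curvature criterion of Ref. [1] therefore detects the closing of the gap of the shell.

## VII. Conclusions and Outlook

For the Hamiltonians (1), every transition of finite order forces macroscopic necks in the energy shells. Where there are none, the entropy flow survives the thermodynamic limit and has smooth solutions. A canonical gap excludes necks, because the shell is then asymptotically a contracted image of the canonical ensemble.

These results have definite limits. Theorem 1 gives smoothness and exponential clustering, but not analyticity. It has no pointwise converse here, since $\gamma$ vanishes throughout an ordered phase and not only at its boundary. Our lower bounds concern the asymptotic gap (3), and not the first eigenvalue at finite $N$. Power-law interactions, including the long-range chain of Ref. [1], are not covered and would require a replacement for Lemma 3.

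## Appendix A: Moments and concentration

**Proof of Lemma 1.** We have $V\ge-CN$, so $K\le CN$ on the shell. This bounds the moments of $p_0$. For configurational $a$, integrating $\partial_{q_j}[a\,(E-V)_+^{N/2}]$ gives

$$\langle a\,\partial_{q_j}V\rangle_E=\Big\langle\frac{2K}N\,\partial_{q_j}a\Big\rangle_E .\tag{A1}$$

For real coordinates take $a=q_0^{2k+1}$. With $j$ running over the interaction range,

$$q_0^{2k+1}\partial_{q_0}V\ge c\,q_0^{2k+4}-C\sum_j(1+q_j^{2k+2}).$$

Translation invariance gives $\langle q_0^{2k+4}\rangle_E\le C(1+\langle q_0^{2k+2}\rangle_E)$, and Hölder's inequality closes the bound. The canonical case is the same, with $1/\beta$ in place of $2K/N$.

Next, ${\rm vol}\{V\le E\}\le e^E\int e^{-V}dq\le C^N$. By the definition of $\varepsilon_0$, there is $\eta>0$ with ${\rm vol}\{V\le E-\eta N\}\ge C^{-N}$. Then (2) gives $\rho_E(K<cN)\le C^{2N}(c/\eta)^{N/2-1}$, which tends to zero for small $c$. ∎

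**Proof of Lemma 2.** Let $\psi$ be smooth, odd, bounded, nondecreasing and 1-Lipschitz, with $\psi(y)=y$ on $[-t,t]$. With $\vartheta$ as in Sec. V, put

$$f=\vartheta(Q/R)\,\psi\big((A-\bar A(E))/\sqrt N\big).$$

By (10), $f$ is admissible in (3), and $|\nabla f|\le|\nabla A|/\sqrt N+o(1)$. Zero is a median of $f$, so $\langle f^2\rangle_E\le2\,{\rm Var}f$. Hence

$$t^2\rho_E\big(|A-\bar A(E)|>t\sqrt N,\ Q\le R\big)\le2\|a\|_{\rho_E}^2/\gamma+o(1).$$

Since $\rho_E(Q>R)\le C/R$, letting $R\to\infty$ proves the first part of (4). The second follows because $A/N$ is bounded in $L^2$.

Along a weakly convergent subsequence, all local averages converge by Lemma 1. By (4), $2K/N$ converges in probability to a positive constant $1/\beta$, given by (5). The momenta become independent Gaussians of variance $1/\beta$, independent of $q$. Equation (A1) becomes the Gibbs identity. Finally, (3) applied to fixed bounded Lipschitz local functions gives ${\rm PI}(\gamma)$, which extends to all local observables by truncation. ∎

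## Appendix B: Relaxation in a box

We prove Lemma 3. Let $D_{ij}(t)$ be the derivative of the diffusion at site $i$ with respect to its initial value at site $j$. The diagonal blocks of ${\rm Hess}\,H$ are bounded below. The other blocks are bounded and have finite range. The variational equation therefore shows that $\sum_ie^{|i-j|}\|D_{ij}(t)\|\le e^{\kappa t}$, for some $\kappa>0$ depending only on the model and an upper bound for $\beta$. The chain rule, Jensen's inequality and invariance of $\mu$ give

$$\|\nabla_jP_ta\|_{L^2(\mu)}\le\sum_ie^{\kappa t-|i-j|}\|\nabla_ia\|_{L^2(\mu)}.\tag{B1}$$

This proves (6).

Put $\mathcal D_t=\mu|\nabla_BP_ta|^2$. By ${\rm PI}(\gamma)$ and (6),

$$\frac d{dt}{\rm Var}P_ta=-2\mathcal D_t\le-2\gamma\,{\rm Var}P_ta+C_Te^{-\ell},$$

so

$${\rm Var}P_ta\le e^{-2\gamma t}\,{\rm Var}\,a+C_Te^{-\ell}.\tag{B2}$$

Since $\dot{\mathcal D}_t=-2\mu[(\mathcal L_BP_ta)^2]\le0$, we have $2\mathcal D_T\le{\rm Var}P_{T-1}a$. In the sum defining $\|P_Ta\|_*$, use this bound, (6) and the Cauchy–Schwarz inequality for $|j|\le(\kappa+1)T$. Use (B1) for the other sites. This proves (7).

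For (8), write

$${\rm Cov}(a,a')={\rm Cov}(P_Ta,a')+\int_0^T\mu(\nabla_BP_ta\cdot\nabla_Ba')\,dt .$$

Let $\ell\to\infty$. By (B1) and (B2), the covariance is at most $(\gamma^{-1}e^{-\gamma T}+\kappa^{-1}e^{\kappa T-r})\|a\|_*\|a'\|_*$ in absolute value. The choice $T=r/(\kappa+\gamma)$ gives (8), with $\alpha=\gamma/(\kappa+\gamma)$.

By (8), $[a;a']$ is the limit of $|B|^{-1}{\rm Cov}(\sum_{i\in B}a_i,\sum_{i\in B}a'_i)$. The Cauchy–Schwarz inequality and ${\rm PI}(\gamma)$ then give (9). ∎

## Appendix C: The gap of the mean-field XY model

**One rotor.** The measure proportional to $e^{\zeta\cos q}dq$ has generator $\mathcal L=\partial_q^2-\zeta\sin q\,\partial_q$. The function $u=\sin q\,e^{-(\zeta/3)\cos q}$ is positive on $(0,\pi)$ and satisfies

$$-\mathcal Lu/u=1+\tfrac29\zeta^2\sin^2q\ge1 .$$

By Sturm comparison, odd eigenfunctions have eigenvalue at least one. If $f$ is a nonconstant even eigenfunction, then $e^{\zeta\cos q}f'$ is an odd eigenfunction for $-\zeta$, with the same eigenvalue. So ${\rm PI}(1)$ holds. Also $\langle\sin^2q\rangle=(1-I_2(\zeta)/I_0(\zeta))/2\le1/2$, and ${\rm Var}\cos q\le\langle\sin^2q\rangle$ by ${\rm PI}(1)$. The covariance matrix of the spin is therefore at most $1/2$.

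**The canonical measure.** Let $b=\beta J<2$. We use the decomposition of Bauerschmidt and Bodineau [23],

$$e^{bNM^2/2}\propto\int_{\mathbb R^2}e^{-N|\boldsymbol\zeta|^2/2b+N\boldsymbol\zeta\cdot\boldsymbol M}\,d\boldsymbol\zeta .$$

Given $\boldsymbol\zeta$, the rotors are independent and satisfy ${\rm PI}(1)$. The potential of the law of $\boldsymbol\zeta$ has Hessian at least $N(1/b-1/2)$. Moreover,

$$|\nabla_{\boldsymbol\zeta}\langle f\rangle_{\boldsymbol\zeta}|^2=|{\rm Cov}_{\boldsymbol\zeta}(f,N\boldsymbol M)|^2\le\tfrac N2{\rm Var}_{\boldsymbol\zeta}f .$$

Decomposing the variance and using the Brascamp–Lieb inequality gives ${\rm PI}(1-b/2)$ for the angles. With the momenta included, the constant is $\min\{\beta,1-b/2\}$. In particular, $\mu(NM^2)$ is bounded.

**Above the transition.** Take $\beta=1/(2E/N-J)$. Then $\nu_E\propto(1+bM^2)^{N/2-1}dq$. The ratio of this weight to $e^{bNM^2/2}$ is at most one and tends to one in canonical probability. The configurational marginals thus agree up to $o(1)$ in total variation.

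The radial projection $p\mapsto\sqrt{2(E-V)}\,p/|p|$, with $q$ fixed, has differential of norm at most $\max\{1,\sqrt{(E-V)/K}\}+CM$. This bound tends to one in $L^2(\mu)$. So (25) holds, and $\gamma(\varepsilon)\ge\min\{\beta,1-b/2\}$.

For the reverse bound, truncations of $p_1$ give $\gamma(\varepsilon)\le\beta$. Under independent uniform angles, $\sqrt N\boldsymbol M$ tends to a Gaussian with density proportional to $e^{-|z|^2}$. The decomposition above and $I_0(\zeta)\le e^{\zeta^2/4}$ bound the mean of $e^{b'NM^2/2}$ for every $b'<2$, which gives uniform integrability. Under $\nu_E$, the limit is therefore Gaussian with variance $1/(2-b)$ in each component. By rotation symmetry, $\langle|\nabla\sqrt NM_x|^2\rangle_E=1/2$. Truncations of $\sqrt NM_x$ give $\gamma(\varepsilon)\le1-b/2$.

**At and below the transition.** At $E=3JN/4$, the weight $(1+2M^2)^{N/2-1}$ tends to $e^{|z|^2}$ locally uniformly in $z=\sqrt N\boldsymbol M$. Its mean under uniform angles diverges by Fatou's lemma, so $NM^2\to\infty$ in $\nu_E$-probability. Lowering $E$ multiplies the weight by a nondecreasing function of $M$, so the same holds for $0<\varepsilon<3J/4$. The function $z_1/\sqrt{1+|z|^2}$ then has variance tending to $1/2$ and mean squared gradient tending to zero. Hence $\gamma(\varepsilon)=0$. ∎
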